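\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amstext}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\Wx}{W^{1,p(\cdot)}(\Omega)}
\newcommand{\Lq}{L^{q(\cdot)}(\mu)}
\newcommand{\one}{\mathbf{1}}

\title[Sharp a priori bounds for equations with nonstandard growth]
{Necessary and sufficient conditions for a priori bounds for elliptic
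equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 35J25, 35B33, 46E35}
\keywords{A priori estimates, Critical growth, De Giorgi iteration,
Nonstandard growth, Unbounded solutions, Variable exponent spaces}

\begin{document}

\begin{abstract}
We consider elliptic equations with $p(x)$-structure and a nonlinear conormal
boundary condition. For continuous exponents we show that all weak solutions
are bounded if and only if the associated Sobolev and trace embeddings hold,
that they obey an a priori bound if and only if these embeddings are compact,
and that they obey a bound of power type if and only if the growth is
subcritical. For superlinear growth we compute the optimal power. Critical
growth is admissible for log-H\"older continuous $p$, and for no weaker modulus
of continuity. These results are derived from a characterization which is valid
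for measurable exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper determines for which growth exponents the weak solutions of elliptic
problems with $p(x)$-structure are globally bounded, and how large they can be.
Let $\Om\subset\R^N$, $N>1$, be a bounded Lipschitz domain with boundary
$\Gamma$ and outer unit normal $\nu$. We consider the problem
\begin{equation}\label{problem}
\begin{aligned}
-\dive\mathcal{A}(x,u,\nabla u)&=\mathcal{B}(x,u,\nabla u)&&\text{in }\Om,\\
\mathcal{A}(x,u,\nabla u)\cdot\nu&=\mathcal{C}(x,u)&&\text{on }\Gamma,
\end{aligned}
\end{equation}
under the structure conditions (H) below.

The model case involves the $p(x)$-Laplacian
$\Delta_{p(x)}u=\dive(|\nabla u|^{p(x)-2}\nabla u)$ and reads
\begin{equation}\label{model}
\begin{aligned}
-\Delta_{p(x)}u&=V(x)|u|^{q_0(x)-2}u&&\text{in }\Om,\\
|\nabla u|^{p(x)-2}\partial_\nu u&=V(x)|u|^{q_1(x)-2}u&&\text{on }\Gamma,
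\end{aligned}
\end{equation}
where $V$ is bounded and measurable on $\Om$ and on $\Gamma$. Operators of this
kind occur in models for electro-rheological fluids (see R\r{u}\v{z}i\v{c}ka
\cite{Ru}) and in image restoration (see Chen et al.\ \cite{CLR}).

We write $p^-$ and $p^+$ for the essential infimum and supremum of $p$, and
likewise for the other exponents. The following conditions are always in force.
\begin{enumerate}
\item[(H)] The exponents $p,q_0\in L^\infty(\Om)$ and $q_1\in L^\infty(\Gamma)$
satisfy $p^->1$, $q_1^->1$ and $p\le q_0$ a.e. The functions
$\mathcal{A},\mathcal{B},\mathcal{C}$ are Carath\'eodory functions with
\begin{align*}
\text{(H1)}\quad&|\mathcal{A}(x,s,\xi)|\le a_0|\xi|^{p(x)-1}
   +a_1|s|^{q_0(x)\frac{p(x)-1}{p(x)}}+a_2,\\
\text{(H2)}\quad&\mathcal{A}(x,s,\xi)\cdot\xi\ge a_3|\xi|^{p(x)}
   -a_4|s|^{q_0(x)}-a_5,\\
\text{(H3)}\quad&|\mathcal{B}(x,s,\xi)|\le
   b_0|\xi|^{p(x)\frac{q_0(x)-1}{q_0(x)}}+b_1|s|^{q_0(x)-1}+b_2,\\
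\text{(H4)}\quad&|\mathcal{C}(x,s)|\le c_0|s|^{q_1(x)-1}+c_1
\end{align*}
for a.a.\ $x\in\Om$ (in (H4), $x\in\Gamma$), all $s\in\R$ and all
$\xi\in\R^N$, with positive constants $a_i,b_j,c_l$.
\end{enumerate}
For most of the results we add the following assumption.
\begin{enumerate}
\item[(C)] $p,q_0\in C(\cOm)$, $q_1\in C(\Gamma)$, and $p\le q_1$ on $\Gamma$.
\end{enumerate}
We do not require $q_0$ and $q_1$ to stay below the critical exponents
$p^*=\frac{Np}{N-p}$ and $p_*=\frac{(N-1)p}{N-p}$, which are understood to be
$+\infty$ where $p\ge N$. Put
\[
\rho(u)=\into|u|^{q_0(x)}dx+\int_\Gamma|u|^{q_1(x)}d\sigma,\qquad
X=\{u\in\Wx:\rho(u)<\infty\},
\]
where $\sigma$ is the surface measure.

We call $u\in X$ a {\bf weak solution} ({\bf subsolution, supersolution}) of
\eqref{problem} if
\begin{equation}\label{weak}
\into\mathcal{A}(x,u,\nabla u)\cdot\nabla\ph\,dx=\,(\le,\,\ge)
\into\mathcal{B}(x,u,\nabla u)\ph\,dx+\int_\Gamma\mathcal{C}(x,u)\ph\,d\sigma
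\end{equation}
for all nonnegative $\ph\in X$. By (H) and Young's inequality all integrals are
finite. If the embedding and the trace operator
\begin{equation}\label{emb}
\Wx\to L^{q_0(\cdot)}(\Om),\qquad \Wx\to L^{q_1(\cdot)}(\Gamma)
\end{equation}
are well defined and bounded, then $X=\Wx$ and this is the usual definition.

Let $u_+=\max(u,0)$. For given $\Om$, $p$, $q_0$, $q_1$ we study three
properties.
\begin{enumerate}
\item[(P1)] Every weak subsolution of every problem \eqref{problem} satisfying
(H) is essentially bounded from above.
\item[(P2)] For every choice of the constants in (H) there is a nondecreasing
function $F:[0,\infty)\to[0,\infty)$ such that
$\esssup_\Om u\le F(\rho(u_+))$ for all weak subsolutions of all problems with
these constants.
\item[(P3$_\alpha$)] Property (P2) holds with $F(t)=C(1+t)^\alpha$, where $C$
may depend on the constants in (H).
\end{enumerate}
An upper bound in $\Om$ carries over to the trace. Replacing $u$ by $-u$ turns
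each property into a lower bound for supersolutions, so that weak solutions are
bounded from both sides.

Winkert and Zacher \cite{WZ,WZc} proved that (P3$_\alpha$) holds for some
$\alpha$ if (C) is satisfied and the growth is subcritical, that is,
\begin{equation}\label{sub}
q_0<p^*\ \text{ on }\cOm,\qquad q_1<p_*\ \text{ on }\Gamma.
\end{equation}
Our main result characterizes each of the three properties.

\begin{theorem}\label{thmA}
Let {\rm(C)} be satisfied.
\begin{enumerate}
\item[(i)] {\rm(P1)} holds if and only if both operators in \eqref{emb} are
bounded.
\item[(ii)] {\rm(P2)} holds if and only if both operators in \eqref{emb} are
compact.
\item[(iii)] {\rm(P3$_\alpha$)} holds for some $\alpha>0$ if and only if
\eqref{sub} holds.
\end{enumerate}
\end{theorem}

To describe the optimal power we introduce
\[
\kappa_0=q_0-N\,\frac{q_0-p}{p}\ \text{ on }\cOm,\qquad
\kappa_1=q_1-(N-1)\,\frac{q_1-p}{p-1}\ \text{ on }\Gamma,
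\]
and
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\min\big(\min_{\cOm}\kappa_0,\ \min_\Gamma\kappa_1\big)&\text{if }p^-\le N,\\
\min_{\cOm}\kappa_0&\text{if }p^->N.
\end{cases}
\end{equation}
Where $p<N$ we have $\kappa_0=\frac{N-p}{p}(p^*-q_0)$ and
$\kappa_1=\frac{N-p}{p-1}(p_*-q_1)$, and where $p\ge N$ both functions are at
least $p$. Hence \eqref{sub} is equivalent to $\kappa>0$.

\begin{theorem}\label{thmB}
Let {\rm(C)} and \eqref{sub} be satisfied.
\begin{enumerate}
\item[(i)] {\rm(P3$_\alpha$)} holds for every $\alpha>1/\kappa$.
\item[(ii)] If $q_0>p$ on $\cOm$, or if $\kappa<p^-$, then {\rm(P3$_\alpha$)}
fails for every $\alpha<1/\kappa$.
\item[(iii)] If $q_0>p$ on $\cOm$ and $p,q_0,q_1$ are log-H\"older continuous,
then {\rm(P3$_{1/\kappa}$)} holds, that is, every weak subsolution satisfies
\[
\esssup_\Om u\le C\left[1+\into u_+^{q_0(x)}dx
+\int_\Gamma u_+^{q_1(x)}d\sigma\right]^{1/\kappa}.
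\]
\end{enumerate}
\end{theorem}

In the critical case we obtain the following.

\begin{corollary}\label{corC}
Let {\rm(C)} be satisfied, let $p$ be log-H\"older continuous, and suppose that
$q_0\le p^*$ on $\cOm$ and $q_1\le p_*$ on $\Gamma$. Then $X=\Wx$, property
{\rm(P1)} holds, and every weak solution of \eqref{problem} belongs to
$L^\infty(\Om)$ and has its trace in $L^\infty(\Gamma)$.
\end{corollary}

We show in Section \ref{sec6} that log-H\"older continuity cannot be replaced
by any weaker modulus of continuity in Corollary \ref{corC} or in Theorem
\ref{thmB}(iii). We also show that $q_0>p$ is needed in Theorem \ref{thmB}(iii)
and that Theorem \ref{thmA}(i) is false for discontinuous $p$.

All these statements rest on a criterion which needs no regularity of the
exponents. Let $J(v)=\into|\nabla v|^{p(x)}dx+\rho(v)$, and for $M\ge1$ and
$R>0$ define
\begin{equation}\label{Theta}
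\Theta(M,R)=\sup\left\{\frac{\rho(v\one_{\{v\ge M\}})}{J(v)}:\
v\in X,\ v\ge0,\ 0<J(v)\le R\right\}.
\end{equation}
Thus $\Theta$ measures which share of its energy a function can carry above the
level $M$. Let $\gamma_*$ be the supremum of all $\gamma>0$ such that
$\Theta(M,M^\gamma)\to0$ as $M\to\infty$, with $\gamma_*=0$ if there is no such
$\gamma$.

\begin{theorem}\label{thmD}
Let $p,q_0,q_1$ be measurable exponents as in {\rm(H)}.
\begin{enumerate}
\item[(i)] {\rm(P1)} holds if and only if $\Theta(M,1/M)\to0$ as $M\to\infty$.
\item[(ii)] {\rm(P2)} holds if and only if $\Theta(M,R)\to0$ as $M\to\infty$
for every $R>0$.
\item[(iii)] {\rm(P3$_\alpha$)} holds if $\alpha\gamma_*>1$ and fails if
$\alpha\gamma_*<1$.
\end{enumerate}
\end{theorem}

Whenever a property is shown to fail in this paper, it fails already for
nonnegative weak solutions of the model problem \eqref{model}, with uniformly
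bounded coefficients $V$, which may change sign. If $q_0=p$ at some point and
$\kappa\ge p^-$, the threshold for $\alpha$ is still $1/\gamma_*$. In that case
we prove $\gamma_*\ge\kappa$, but we have no closed formula for $\gamma_*$.

We now compare these results with earlier work. For subcritical growth,
boundedness was proved by Fan and Zhao \cite{FZ} in the interior and for bounded
Dirichlet data, by Gasi\'nski and Papageorgiou \cite{GP} for the homogeneous
Neumann problem, and in \cite{WZ,WZc} for \eqref{problem}. The power $\alpha$
obtained in \cite{WZ,WZc} depends on an auxiliary covering of $\cOm$. Critical
growth in the domain and on the boundary was treated by Marino and Winkert
\cite{MW} for constant exponents. The result closest to ours is due to Ho, Kim,
Winkert and Zhang \cite{HKWZ}. They allow critical growth, assuming that $p$ is
log-H\"older continuous for the Dirichlet problem and that $p\in W^{1,s}(\Om)$
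with $s>N$ for \eqref{problem}. Corollary \ref{corC} replaces the latter
assumption by the optimal modulus of continuity. Extensions to
Musielak--Orlicz structures are given by Missaoui et al.\ \cite{MBO} and by Ho
et al.\ \cite{HKW}. Adamadze et al.\ \cite{ABD} obtain local bounds for
$p(x)$-harmonic functions under a Muckenhoupt condition which admits some
discontinuous exponents. These results give sufficient conditions, and we are
not aware of an earlier characterization of any of the three properties.

For semilinear problems with $p\equiv2$, explicit bounds in terms of the
$H^1$-norm have been found by Chhetri et al.\ \cite{CMP}, Antonio et al.\
\cite{AAPS}, and Antonio and Pardo \cite{AP}. For constant exponents, $\kappa_0$
and $\kappa_1$ are the numbers suggested by scaling. The Sobolev embedding in
\eqref{emb} can be compact although $q_0$ touches $p^*$, see Kurata and Shioji
\cite{KS} and Mizuta et al.\ \cite{MOSS}, and it can fail for $q_0=p^*$ when $p$
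is merely continuous, see \cite{KR,DHHR}. Theorem \ref{thmA} turns results of
this type into statements about solutions.

The energy estimate in Lemma \ref{energy} and the localization by a partition of
unity come from \cite{WZ}. The idea of starting the iteration at a level where
the energy is small, and of gaining a superlinear power from the embedding, is
taken from \cite{HKWZ}. We also use Maz'ya's dyadic truncation \cite{Ma} and, in
the spirit of Brezis and Kato \cite{BK}, pass to boundedness through higher
integrability. The main new ingredients are the reduction to the function
$\Theta$, its sharp estimate in Lemma \ref{upper}, and the variational
construction of large solutions in Lemma \ref{construct}.

Section \ref{sec2} contains notation and two auxiliary lemmas. In Section
\ref{sec3} we bound subsolutions in terms of $\Theta$. In Section \ref{sec4} we
construct large solutions and prove Theorem \ref{thmD}. In Section \ref{sec5} we
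estimate $\Theta$ for continuous exponents and deduce the remaining results.
The counterexamples are given in Section \ref{sec6}.

\section{Notations and preliminaries}\label{sec2}

Let $\mu$ be the measure on $\cOm$ which equals Lebesgue measure on $\Om$ and
$\sigma$ on $\Gamma$. A Sobolev function is regarded as a function on $\cOm$ by
means of its trace. We put $q=q_0$ in $\Om$ and $q=q_1$ on $\Gamma$, and
\[
q^+=\max(q_0^+,q_1^+),\qquad \delta=\frac{p^--1}{N}.
\]
Then $\rho(u)=\int|u|^{q(x)}d\mu$, and the two operators in \eqref{emb} combine
to one operator $\Wx\to\Lq$. From now on we omit the argument $x$ of the
exponents.

The space $\Lq$ consists of the measurable functions with $\rho(u)<\infty$ and
carries the Luxemburg norm. A subset is bounded if and only if $\rho$ is bounded
on it, and $u_n\to0$ if and only if $\rho(u_n)\to0$. The same applies to
$L^{p(\cdot)}(\Om)$. The space $\Wx$ of all $u$ with
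$u,|\nabla u|\in L^{p(\cdot)}(\Om)$ is a reflexive Banach space which embeds
into $W^{1,p^-}(\Om)$. We refer to \cite{DHHR,KR} for these facts. The linear
space $X$ is closed under truncation and under taking maxima, and these
operations commute with the trace. An exponent is log-H\"older continuous if it
has the modulus of continuity $C/\log(e+1/r)$.

For constant $s$ we write $\|z\|_{1,s}^s=\into(|\nabla z|^s+|z|^s)dx$. If
$p^-\le s<N$, then $s^*>s_*>s(1+\delta)$. Hence the classical embedding and
trace theorems show that
\begin{equation}\label{classical}
W^{1,s}(\Om)\to L^{s(1+\delta)}(\mu)\quad\text{is compact for every }s\ge p^-.
\end{equation}
The letters $C$ and $c$ denote positive constants which may depend on $\Om$, the
exponents, the constants $a_3,a_4,a_5,b_j,c_l$, and on fixed parameters such as
$\eps$ or $\gamma$. They never depend on the functions or levels under
consideration.

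The first lemma is classical, see \cite[Chapter II, Lemma 5.6]{LSU}. It follows
by induction.

\begin{lemma}\label{geometric}
Let $K>0$, $b>1$, and let $Y_n\ge0$ satisfy $Y_{n+1}\le Kb^nY_n^{1+\delta}$ for
$n=0,1,\ldots$. If $Y_0\le K^{-1/\delta}b^{-1/\delta^2}$, then
$Y_n\le b^{-n/\delta}Y_0$ for all $n$.
\end{lemma}

We also need three Poincar\'e type inequalities whose constants are uniform in
the exponent.

\begin{lemma}\label{poincare}
There is a constant $C$ such that for all $s\in[p^-,p^+]$ and
$z\in W^{1,s}(\Om)$,
\begin{align}
\into|z|^sdx&\le C\,|\Om\cap\{z\ne0\}|^{\frac sN}\,\|z\|_{1,s}^s,\label{P1}\\
\int_\Gamma|z|^sd\sigma&\le
C\,\sigma(\Gamma\cap\{z\ne0\})^{\frac{s-1}{N-1}}\,\|z\|_{1,s}^s,\label{P2}
\end{align}
and, if $p^->N$,
\begin{equation}\label{P3}
\|z\|_\infty^s\le C\,|\Om\cap\{z\ne0\}|^{\frac sN-1}\,\|z\|_{1,s}^s.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\Om\cap\{z\neq0\}$. H\"older's inequality and the embedding
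$W^{1,1}(\Om)\to L^{N/(N-1)}(\Om)$, applied to $|z|^s$, give
$\|z\|_s^s\le C|S|^{1/N}\|z\|_s^{s-1}\|z\|_{1,s}$. This proves \eqref{P1}.

If $s_0:=p^->N$, the Gagliardo--Nirenberg inequality
$\|z\|_\infty\le C\|z\|_{1,s_0}^{N/s_0}\|z\|_{s_0}^{1-N/s_0}$, together with
\eqref{P1} and H\"older's inequality, yields
\[
\|z\|_\infty\le C|S|^{\frac1N-\frac1{s_0}}\|z\|_{1,s_0}
\le C|S|^{\frac1N-\frac1s}\|z\|_{1,s},
\]
which is \eqref{P3}.

For \eqref{P2} we use a fixed partition of unity and bi-Lipschitz charts to
reduce to a compactly supported function $z$ on $\R^{N-1}\times[0,\infty)$. Put
$z_t=z(\cdot,t)$. For $h\in\R^{N-1}$ with $|h|\le r$ and a.a.\ $t\in(0,r)$,
\begin{align*}
\|z_0(\cdot+h)-z_0\|_s
&\le2\|z_t-z_0\|_s+\|z_t(\cdot+h)-z_t\|_s\\
&\le2r^{1-1/s}\|\nabla z\|_s+r\|\nabla z(\cdot,t)\|_s.
\end{align*}
Averaging over $t$ gives
$\|z_0(\cdot+h)-z_0\|_s\le3r^{1-1/s}\|\nabla z\|_s$. Choose $r$ such that the
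ball $\{|h|\le r\}$ has twice the measure of $\{z_0\neq0\}$. Then for every $x$
we have $z_0(x+h)=0$ for at least half of these $h$. Taking the $s$th power and
averaging over $h$, we obtain
$\|z_0\|_s^s\le2\cdot3^sr^{s-1}\|\nabla z\|_s^s$, and \eqref{P2} follows.
\end{proof}

\section{Truncated energy estimates and De Giorgi iteration}\label{sec3}

In this section the exponents are only measurable, and $u$ is a weak subsolution
of \eqref{problem}. For $k\ge1$ we set
\[
A_k=\{x\in\cOm:u(x)>k\},\qquad Y(k)=\int_{A_k}u^q\,d\mu.
\]
Then $Y(k)\le\rho(u_+)$, and $Y(k)$ decreases to $0$ as $k\to\infty$. The
function $\Theta$ takes values in $[0,1]$, is nonincreasing in $M$, and is
nondecreasing in $R$. We put $\Theta(M,0)=0$.

The first estimate is \cite[Lemma 3.1]{WZ}. We include the proof, since our
assumptions on the exponents are weaker.

\begin{lemma}\label{energy}
There is a constant $d$ such that
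$\int_{A_k\cap\Om}|\nabla u|^pdx\le d\,Y(k)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We test \eqref{weak} with $\ph=(u-k)_+\in X$. On $A_k$ we have $0<\ph\le u$ and
$u>1$. With $\eps=\min(1,a_3/(2b_0))$, conditions (H2)--(H4) and Young's
inequality give on $A_k$
\begin{align*}
\mathcal{A}(x,u,\nabla u)\cdot\nabla\ph&\ge a_3|\nabla u|^p-(a_4+a_5)u^{q_0},\\
|\mathcal{B}(x,u,\nabla u)|\ph&\le\tfrac{a_3}2|\nabla u|^p
+\big(b_0\eps^{1-q^+}+b_1+b_2\big)u^{q_0},\\
|\mathcal{C}(x,u)|\ph&\le(c_0+c_1)u^{q_1}.
\end{align*}
The claim follows by integration.
\end{proof}

\begin{lemma}\label{basic}
Let $1\le k<l$ and $T=(d+1)\big(\frac l{l-k}\big)^{q^+}Y(k)$. Then
$Y(l)\le T\,\Theta(l,T)$.
\end{lemma}

\begin{proof}
The function $v=\frac l{l-k}(u-k)_+$ satisfies $J(v)\le T$ by Lemma
\ref{energy}, and $v\ge u>l$ on $A_l$. Hence
$Y(l)\le\int_{\{v\ge l\}}v^qd\mu\le T\,\Theta(l,T)$.
\end{proof}

We put $D=2^{q^+}(d+1)$. The next lemma shows that smallness of $\Theta$ at a
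single level suffices for a bound.

\begin{lemma}\label{iter1}
For every $\eps\in(0,1]$ there are constants $\theta_\eps>0$ and $C$ with the
following property. If $K\ge1$ and $\Theta(K,DY(K))\le\theta_\eps$, then
\[
\esssup_\Om u\le CK^{1+\eps}(1+Y(K))^\eps.
\]
\end{lemma}

\begin{proof}
Let $\ell=q^+/\delta$, $m=\ell+(\ell+1)/\eps$ and $\theta_\eps=2^{-m}/D$.

{\bf (i) Decay of $Y$.} By Lemma \ref{basic} and the monotonicity of $\Theta$,
\[
Y(2k)\le DY(k)\,\Theta(2k,DY(k))\le2^{-m}Y(k),\qquad k\ge K.
\]
Iterating this inequality we get
\begin{equation}\label{decay}
Y(k)\le(2K/k)^m\,Y(K),\qquad k\ge K.
\end{equation}
Moreover $Y(l)\le Y(2l)+(2l)^{q^+}\mu(A_l)$ and $Y(2l)\le\frac12Y(l)$ for
$l\ge K$, so that
\begin{equation}\label{tail}
Y(l)\le2(2l)^{q^+}\mu(A_l),\qquad l\ge K.
\end{equation}

{\bf (ii) The iterative inequality.} Let $s=p^-$ and $K\le k<l$. Since
$|\nabla u|^s\le|\nabla u|^p+1$, Lemma \ref{energy} gives
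$\|(u-k)_+\|_{1,s}^s\le(d+2)Y(k)$. From \eqref{classical} we infer
\[
(l-k)^{s(1+\delta)}\mu(A_l)\le CY(k)^{1+\delta}.
\]
Now fix $k\ge K$, and let $k_n=k(2-2^{-n})$ and $Y_n=Y(k_n)$. The last
inequality and \eqref{tail} yield
\[
Y_{n+1}\le Ck^{q^+}2^{s(1+\delta)n}\,Y_n^{1+\delta}.
\]
By Lemma \ref{geometric} there is $c\in(0,1]$ such that $Y(k)\le ck^{-\ell}$
implies $Y_n\to0$, and hence $u\le2k$ a.e.

{\bf (iii) Choice of $k$.} In view of \eqref{decay}, the condition
$Y(k)\le ck^{-\ell}$ is satisfied for
\[
k=\big[c^{-1}(2K)^m(1+Y(K))\big]^{\frac1{m-\ell}}\ge K.
\]
Since $\frac m{m-\ell}\le1+\eps$ and $\frac1{m-\ell}\le\eps$, the lemma follows.
\end{proof}

If $\Theta$ decays at a definite rate, the loss of $\eps$ can be avoided.

\begin{lemma}\label{iter2}
Let $\gamma>0$ and suppose that $\Theta(M,R)\le C(RM^{-\gamma})^\delta$ for all
$M\ge1$ and $R>0$. Then {\rm(P3$_{1/\gamma}$)} holds.
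\end{lemma}

\begin{proof}
Let $k\ge1$, $k_n=k(2-2^{-n})$ and $Z_n=k^{-\gamma}Y(k_n)$. We have
$k_{n+1}/(k_{n+1}-k_n)\le2^{n+2}$ and $k_{n+1}\ge k$, so Lemma \ref{basic} gives
\[
Z_{n+1}\le C\,2^{q^+(1+\delta)n}Z_n^{1+\delta}.
\]
By Lemma \ref{geometric} there is $c>0$ such that $Y(k)\le ck^\gamma$ implies
$u\le2k$ a.e. It remains to take $k=\max\big(1,(\rho(u_+)/c)^{1/\gamma}\big)$.
\end{proof}

\section{Construction of large solutions and proof of Theorem
\ref{thmD}}\label{sec4}

The exponents are still only measurable. The following lemma converts
competitors in \eqref{Theta} into exact solutions of the model problem. Note
that \eqref{model} satisfies (H) with constants depending only on
$\|V\|_\infty$.

\begin{lemma}\label{construct}
Let $\theta\in(0,1]$, and let $I=\{1\}$ or $I=\N$. For $j\in I$ let $M_j\ge1$
and $0\le v_j\in X$ be such that
\[
t_j:=\int_{\{v_j\ge M_j\}}v_j^q\,d\mu>\theta J(v_j),\qquad\sum_{j\in I}t_j<\infty.
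\]
If $I=\N$, assume in addition that $2v_j\le M_{j+1}$ a.e.\ for all $j$. Then
there are a coefficient $V$ with $|V|\le3\cdot2^{q^+}/\theta$ and a weak
solution $u\ge0$ of \eqref{model} such that
\[
J(u)\le\frac{q^+}\theta\sum_{j\in I}t_j
\qquad\text{and}\qquad\esssup_\Om u>\frac{M_j}2\quad\text{for all }j\in I.
\]
\end{lemma}

\begin{proof}
{\bf (i) The functional.} Choose a nondecreasing $\chi\in C^1(\R)$ with $\chi=0$
on $(-\infty,\frac12]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le3$. Put
$S_j=\{v_j\ge M_j\}$ and
\[
G(x,s)=\sum_{j\in I}\one_{S_j}(x)\,v_j(x)^{q(x)}\,
\chi\Big(\frac s{v_j(x)}\Big),\qquad x\in\cOm,\ s\in\R.
\]
If $I=\N$, then $M_{j+1}\ge2M_j$ because $\mu(S_j)>0$, so the sum is locally
finite in $s$. The function $G$ is nondecreasing in $s$, and
$0\le G\le\sum_j\one_{S_j}v_j^q\in L^1(\mu)$. The $j$th term of $g=\partial_sG$
vanishes unless $x\in S_j$ and $v_j(x)/2<s<v_j(x)$. For $I=\N$ this forces
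$M_j/2<s<M_{j+1}/2$. Thus at most one term is nonzero, and
\begin{equation}\label{gbound}
0\le g(x,s)\le3\cdot2^{q^+}s_+^{q(x)-1}.
\end{equation}
On $X$ we define
\[
\Phi(w)=\Phi_0(w)-\frac1\theta\int G(x,w)\,d\mu,\qquad
\Phi_0(w)=\into\frac{|\nabla w|^p}p\,dx+\int\frac{|w|^q}q\,d\mu.
\]
We have $J/q^+\le\Phi_0\le J$.

{\bf (ii) Existence of a minimizer.} Since
$\Phi\ge J/q^+-\theta^{-1}\sum_jt_j$, the functional $J$ is bounded along a
minimizing sequence. By \eqref{classical}, a subsequence converges to some $u$
weakly in $W^{1,p^-}(\Om)$ and $\mu$-a.e. The gradient term of $\Phi_0$ is
convex and, by Fatou's lemma, strongly lower semicontinuous on $W^{1,p^-}(\Om)$.
Hence it is weakly lower semicontinuous. Applying Fatou's lemma to the second
term of $\Phi_0$ and dominated convergence to the integral of $G$, we see that
$u\in X$ minimizes $\Phi$. As $\Phi(u_+)\le\Phi(u)$, we may assume $u\ge0$. The
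inequality $\Phi(u)\le\Phi(0)=0$ gives the asserted bound for $J(u)$.

{\bf (iii) The equation.} By \eqref{gbound} and dominated convergence we may
differentiate $\Phi(u+\tau\ph)$ at $\tau=0$ for every $\ph\in X$. This gives
\[
\into|\nabla u|^{p-2}\nabla u\cdot\nabla\ph\,dx
=\int\big(\theta^{-1}g(x,u)-u^{q-1}\big)\ph\,d\mu.
\]
So $u$ solves \eqref{model} with $V=\theta^{-1}g(x,u)u^{1-q}-1$ on $\{u>0\}$ and
$V=0$ elsewhere. The bound for $V$ follows from \eqref{gbound}.

{\bf (iv) The lower bound.} Suppose that $u\le M_j/2$ a.e.\ in $\Om$, and hence
$\mu$-a.e., for some $j$. Let $w=\max(u,v_j)\in X$. Then
$\Phi_0(w)\le\Phi_0(u)+J(v_j)$. The $j$th term of $G$ vanishes at $s=u(x)$ and
equals $\one_{S_j}v_j^q$ at $s=w(x)$, while the other terms do not decrease when
$u$ is replaced by $w$. Therefore
\[
\Phi(w)\le\Phi(u)+J(v_j)-t_j/\theta<\Phi(u),
\]
which contradicts the minimality of $u$.
\end{proof}

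\begin{corollary}\label{large}
Let $\theta\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\Theta(M,R)>\theta$, then for some $V$ with
$|V|\le3\cdot2^{q^+}/\theta$ problem \eqref{model} has a weak solution $u\ge0$
with $\rho(u)\le q^+R/\theta$ and $\esssup_\Om u>M/2$.
\item[(ii)] If $\limsup_{M\to\infty}\Theta(M,1/M)>\theta$, then for some $V$
with $|V|\le3\cdot2^{q^+}/\theta$ problem \eqref{model} has an unbounded weak
solution $u\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the case $I=\{1\}$ of Lemma \ref{construct}. For (ii) we choose
inductively $M_j\ge2^j$ and $v_j$ with $J(v_j)\le1/M_j$ and
$t_j>\theta J(v_j)$. By monotone convergence the strict inequality persists if
$v_j$ is truncated at a sufficiently high level. So we may take $v_j$ bounded
and then $M_{j+1}\ge2\|v_j\|_\infty$. Since $t_j\le2^{-j}$, Lemma
\ref{construct} applies with $I=\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
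The necessity in (i) and (ii) follows from parts (ii) and (i) of Corollary
\ref{large}, respectively. Let $\alpha\gamma_*<1$ and choose $\gamma>\gamma_*$
with $\alpha\gamma<1$. There are $\theta>0$ and $M_n\to\infty$ with
$\Theta(M_n,M_n^\gamma)>\theta$. Corollary \ref{large}(i) gives solutions $u_n$
of problems with common structure constants such that $\esssup u_n>M_n/2$ and
$\rho(u_n)\le CM_n^\gamma$. Hence (P3$_\alpha$) fails.

For the sufficiency let $u$ be a weak subsolution and $t=\rho(u_+)$.

In (i), choose $M$ with $\Theta(M,1/M)\le\theta_1$ and then $K\ge M$ with
$DY(K)\le1/M$. Lemma \ref{iter1} with $\eps=1$ shows that $u$ is bounded from
above.

In (ii), let $K(t)$ be the least positive integer with
$\Theta(K(t),Dt)\le\theta_1$. It is nondecreasing in $t$, and Lemma \ref{iter1}
gives (P2) with $F(t)=CK(t)^2(1+t)$.

In (iii), let $\alpha\gamma_*>1$. Choose $\gamma\in(0,\gamma_*)$ and
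$\eps\in(0,1]$ with $(1+\eps)/\gamma+\eps\le\alpha$. There is $M_0\ge1$ such
that $\Theta(M,M^\gamma)\le\theta_\eps$ for $M\ge M_0$. Lemma \ref{iter1} with
$K=\max(M_0,(Dt)^{1/\gamma})$ yields $\esssup u\le C(1+t)^\alpha$.
\end{proof}

\section{Localization and proof of Theorems \ref{thmA} and
\ref{thmB}}\label{sec5}

Throughout this section we assume (C). We first relate $\Theta$ to the
embedding.

\begin{lemma}\label{embedding}
If $\Wx\to\Lq$ is bounded, then $\Theta(1,R)\le CR^{\delta/(2+\delta)}$ for
$0<R\le1$. Otherwise $\Theta(M,1/M)\ge\frac13$ for all $M\ge1$.
\end{lemma}

\begin{proof}
{\bf (i) The bounded case.} Cover $\cOm$ by open balls $B_1,\ldots,B_m$ so small
that $p\le s_i(1+\delta/2)$ on $B_i\cap\cOm$, where
$s_i=\inf_{B_i\cap\cOm}p$. Let $\{\xi_i\}$ be a subordinate smooth partition of
unity on $\cOm$.

Let $v\ge0$ with $t=J(v)\in(0,1]$, and put $z_i=m\xi_i(2v-1)_+$. These functions
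vanish outside $\{v>\frac12\}$, where $1+v^p\le Cv^{q_0}$. Hence
\begin{equation}\label{zi}
\into(|\nabla z_i|^p+z_i^p)\,dx+|\Om\cap\{z_i>0\}|\le Ct.
\end{equation}
At each point of $\{v\ge1\}$ some $\xi_i$ is at least $1/m$, and then
$z_i\ge v$. Thus
\[
\int_{\{v\ge1\}}v^qd\mu\le\sum_{i=1}^m\int_{\{z_i\ge1\}}z_i^q\,d\mu.
\]
Fix $i$, write $s=s_i$, and let $E=\{q\le s(1+\delta)\}$. From \eqref{zi} we get
$\|z_i\|_{1,s}^s\le Ct$, so \eqref{classical} gives
\[
\int_{E\cap\{z_i\ge1\}}z_i^q\,d\mu\le\int z_i^{s(1+\delta)}d\mu\le Ct^{1+\delta}.
\]
Next define $\lambda\in(0,1]$ by $\lambda^{s(1+\delta/2)}=t$. Then
$\lambda^{-p}\le1/t$ on $B_i\cap\cOm$, so by \eqref{zi} the norm of
$z_i/\lambda$ in $\Wx$ is at most $C$. The embedding yields
$\rho(z_i/\lambda)\le C$, and therefore
\[
\int_{\cOm\setminus E}z_i^q\,d\mu\le\lambda^{s(1+\delta)}\rho(z_i/\lambda)
\le Ct^{1+\frac\delta{2+\delta}}.
\]
Summing over $i$ proves the first assertion.

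{\bf (ii) The unbounded case.} By the closed graph theorem there is
$0\le w\in\Wx$ with $\rho(w)=\infty$. Given $M\ge1$, put $\tau=1/(3M)$ and
choose $k$ so large that
\[
\int_{\Om\cap\{w>k\}}|\nabla w|^pdx\le\tau,\qquad M^{q^+}\mu(\{w>k\})\le\tau.
\]
Since $\rho((w-k)_+)=\infty$, the continuous function
$L\mapsto\rho(\min((w-k)_+,L))$ increases from $0$ to $\infty$. Choose $L$ such
that $v=\min((w-k)_+,L)$ has $\rho(v)=2\tau$. Then $J(v)\le3\tau=1/M$ and
$\int_{\{v<M\}}v^qd\mu\le\tau$. Hence $\int_{\{v\ge M\}}v^qd\mu\ge\tau$, and
$\Theta(M,1/M)\ge\frac13$.
\end{proof}

The next lemma provides the sharp rate. At the endpoint it uses a covering whose
size depends on the level.

\begin{lemma}\label{upper}
Let $\gamma\ge0$ and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma<\kappa$;
\item[(b)] $\gamma=\kappa$, $q_0>p$ on $\cOm$, and $p,q_0,q_1$ are log-H\"older
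continuous.
\end{enumerate}
Then $\Theta(M,R)\le C(RM^{-\gamma})^\delta$ for all $M\ge1$ and $R>0$.
\end{lemma}

\begin{proof}
{\bf (i) Choice of the scale.} Let $\omega$ be a common modulus of continuity of
$p,q_0,q_1$. Let $B$ be an open ball of radius $2r$ centered in $\cOm$, and put
$s=\inf_{B\cap\cOm}p$. Denote by $\underline q_0,\overline q_0$ the infimum and
supremum of $q_0$ on $B\cap\cOm$, and by $\underline q_1,\overline q_1$ those of
$q_1$ on $B\cap\Gamma$. Set
\[
e_0=\underline q_0-N\,\frac{\overline q_0-s}s,\qquad
e_1=\underline q_1-(N-1)\,\frac{\overline q_1-s}{s-1},
\]
where $e_1$ is only considered if $p^-\le N$ and $B$ meets $\Gamma$. By
\eqref{kappa} there is $L=L(N,p^-,q^+)$ such that
$e_0,e_1\ge\kappa-L\omega(4r)$.

For each $M\ge1$ we choose $r\in(0,1]$ such that, for all balls $B$ as above,
\begin{equation}\label{scale}
(M/r)^{p}\le CM^{q_0}\ \text{ on }\cOm,\qquad
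M^{-e_0},\,M^{-e_1}\le CM^{-\gamma}.
\end{equation}
In case (a) a fixed $r$ with $L\omega(4r)\le\kappa-\gamma$ will do. In case (b)
we take $r=M^{-\beta}$ with $\beta=\min_{\cOm}(q_0-p)/p>0$. Then
$(M/r)^p\le M^{q_0}$, and $\omega(4r)\log M\le C$ by log-H\"older continuity.

{\bf (ii) An estimate at a single level.} Let $M\ge1$ and $w\in X$ with
$0\le w\le1$, and suppose that
\[
t:=\into(M|\nabla w|)^pdx+\int_{\{w>0\}}M^qd\mu\le M^\gamma.
\]
We claim that
\begin{equation}\label{cap}
\int_{\{w=1\}}M^qd\mu\le Ct\,(tM^{-\gamma})^\delta.
\end{equation}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\cOm$. The balls $B(x_i,r)$
cover $\cOm$, and the overlap of the balls $B_i=B(x_i,2r)$ is bounded in terms
of $N$. Let $t_i$ be defined like $t$, with both integrals restricted to $B_i$.
Then $t_i\le t$ and $\sum_it_i\le Ct$.

Fix $i$, use the notation of step (i) for $B=B_i$, and put
\[
z=w\,\min\big(1,(2-|x-x_i|/r)_+\big).
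\]
Then $z=w$ on $B(x_i,r)$, and $|\nabla z|+z\le|\nabla w|+2/r$ on
$B_i\cap\{w>0\}$, while $z$ and $\nabla z$ vanish a.e.\ outside this set. Using
$(M|\nabla w|)^s\le1+(M|\nabla w|)^p$ and \eqref{scale}, we obtain
\begin{equation}\label{local}
\begin{gathered}
\|z\|_{1,s}^s\le Ct_iM^{-s},\\
|\Om\cap\{z>0\}|\le t_iM^{-\underline q_0},\qquad
\sigma(\Gamma\cap\{z>0\})\le t_iM^{-\underline q_1}.
\end{gathered}
\end{equation}

Suppose first that $p^-\le N$. From \eqref{P1}, \eqref{P2} and \eqref{local} we
get
\begin{align*}
\int_{\Om\cap\{z=1\}}M^{q_0}dx
&\le CM^{\overline q_0-s}\,t_i\,(t_iM^{-\underline q_0})^{\frac sN}
=Ct_i\,(t_iM^{-e_0})^{\frac sN},\\
\int_{\Gamma\cap\{z=1\}}M^{q_1}d\sigma
&\le CM^{\overline q_1-s}\,t_i\,(t_iM^{-\underline q_1})^{\frac{s-1}{N-1}}
=Ct_i\,(t_iM^{-e_1})^{\frac{s-1}{N-1}}.
\end{align*}
The exponents $\frac sN$ and $\frac{s-1}{N-1}$ are at least $\delta$, and
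$tM^{-\gamma}\le1$. By \eqref{scale} both right-hand sides are thus at most
$Ct_i(tM^{-\gamma})^\delta$. Summing over $i$ gives \eqref{cap}.

Now let $p^->N$. We may assume $\mu(\{w=1\})>0$. Then $\|z\|_\infty=1$ for some
$i$, and \eqref{P3}, \eqref{local} and \eqref{scale} give
\[
1\le C(t_iM^{-\underline q_0})^{\frac sN-1}\,t_iM^{-s}
\le C(t_iM^{-e_0})^{\frac sN}\le C(tM^{-\gamma})^{\delta}.
\]
Since the left-hand side of \eqref{cap} is at most $t$, the claim follows.

{\bf (iii) Summation over the levels.} Let $v\ge0$ with $0<J(v)\le R$. For
$j=0,1,\ldots$ put $M_j=2^jM$ and $w_j=\min(1,(2v/M_j-1)_+)$, and let $\tau_j$
be the quantity $t$ of step (ii) for the pair $(M_j,w_j)$. We have
\[
\{w_j=1\}=\{v\ge M_j\},\qquad\{w_j>0\}=\{2v>M_j\},
\]
and $M_j|\nabla w_j|=2|\nabla v|\one_{\{M_j/2<v<M_j\}}$ a.e. Since
$\sum_{j:M_j<2v}M_j^q\le2(2v)^q$, it follows that $\sum_j\tau_j\le C_1J(v)$ with
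$C_1=2^{q^++1}$.

If $C_1R>M^\gamma$, the assertion of the lemma follows from $\Theta\le1$.
Otherwise $\tau_j\le M_j^\gamma$ for all $j$, and \eqref{cap} yields
\begin{align*}
\int_{\{v\ge M\}}v^qd\mu
&\le2^{q^+}\sum_j\int_{\{v\ge M_j\}}M_j^q\,d\mu\\
&\le C\sum_j\tau_j(\tau_jM_j^{-\gamma})^\delta
\le CJ(v)(RM^{-\gamma})^\delta.\qedhere
\end{align*}
\end{proof}

The matching lower bound is obtained from concentrating test functions.

\begin{lemma}\label{lower}
If $q_0>p$ on $\cOm$, or if $\kappa<p^-$, then $\gamma_*\le\max(\kappa,0)$.
\end{lemma}

\begin{proof}
Let $\gamma>\max(\kappa,0)$. With $\beta_0=(q_0-p)/p$ and
$\beta_1=(q_1-p)/(p-1)$ we have $\kappa_j=p-(N-p)\beta_j$ for $j=0,1$. We choose
a point $x_0$ and a number $\beta>0$ as follows.

If $\kappa=\min\kappa_0$, then under either hypothesis $\beta_0>0$ at a minimum
point of $\kappa_0$. We take a nearby point $x_0\in\Om$ with $\beta_0(x_0)>0$
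and $\kappa_0(x_0)<\gamma$, and put $\beta=\beta_0(x_0)$. Otherwise $p^-\le N$,
and there is $x_0\in\Gamma$ with
\[
\kappa=\kappa_1(x_0)<\min\kappa_0\le p^-\le N.
\]
This forces $p(x_0)<N$ and then $\beta_1(x_0)>\beta_0(x_0)\ge0$. We put
$\beta=\beta_1(x_0)$. In both cases $p_0=p(x_0)$ satisfies
$p_0-(N-p_0)\beta<\gamma$.

For $0<b<\beta$ and large $M$ let $r=M^{-b}$ and
\begin{equation}\label{bump}
v(x)=M\min\big(1,(2-|x-x_0|/r)_+\big).
\end{equation}
The set $\Om\cap B(x_0,r)$ has measure comparable to $r^N$. If $x_0\in\Gamma$,
the set $\Gamma\cap B(x_0,r)$ has surface measure comparable to $r^{N-1}$. By
continuity of the exponents we find, as $M\to\infty$,
\[
\into|\nabla v|^pdx\le M^{p_0-(N-p_0)b+o(1)},\qquad\rho(v)=M^{e+o(1)},
\]
where $e=q_0(x_0)-Nb$ if $x_0\in\Om$, and
$e=\max(q_0(x_0)-Nb,\,q_1(x_0)-(N-1)b)$ if $x_0\in\Gamma$. The identities
\begin{align*}
q_0(x_0)-Nb&=p_0-(N-p_0)b+p_0(\beta_0(x_0)-b),\\
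q_1(x_0)-(N-1)b&=p_0-(N-p_0)b+(p_0-1)(\beta_1(x_0)-b)
\end{align*}
show that $e>p_0-(N-p_0)b$, and that $e\to p_0-(N-p_0)\beta$ as
$b\uparrow\beta$.

Fix $b$ and $\eps\in(0,1)$ with $e<(1-\eps)\gamma$, and put $M'=M^{1-\eps}$. For
large $M$ we have $J(v)=(1+o(1))\rho(v)\le(M')^\gamma$. Since
$(M')^q\le M^{q-\eps}$, we also have
$\int_{\{v<M'\}}v^qd\mu\le M^{e-\eps+o(1)}=o(\rho(v))$. Hence
$\Theta(M',(M')^\gamma)\to1$. This holds for every $\gamma>\max(\kappa,0)$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) follows from Lemma \ref{embedding} and Theorem \ref{thmD}(i), since
$\Theta(M,1/M)\le\Theta(1,1/M)$.

For (ii), suppose first that $\Wx\to\Lq$ is compact. Let $R>0$ and $\eps>0$. By
Lemma \ref{embedding} there is $R_0>0$ with $\Theta(1,R_0)\le\eps$. The set
$\{J\le R\}$ is bounded in $\Wx$, hence relatively compact in $\Lq$. So the
functions $|v|^q$ with $J(v)\le R$ are uniformly integrable, that is,
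\[
\eta(M):=\sup_{J(v)\le R}\int_{\{|v|\ge M\}}|v|^qd\mu\to0
\quad\text{as }M\to\infty.
\]
Distinguishing the cases $J(v)\le R_0$ and $J(v)>R_0$ in \eqref{Theta}, we get
$\Theta(M,R)\le\max(\eps,\eta(M)/R_0)$. Thus $\Theta(M,R)\to0$, and Theorem
\ref{thmD}(ii) gives (P2).

Conversely, (P2) implies (P1), so the operator is bounded by part (i). If it is
not compact, then by reflexivity there are $w_n\rightharpoonup0$ in $\Wx$ with
$\rho(w_n)\ge c>0$. By \eqref{classical} we may assume $w_n\to0$ $\mu$-a.e. The
functions $v_n=|w_n|$ satisfy $J(v_n)\le R$ for some $R$, and
$\int_{\{v_n<M\}}v_n^qd\mu\to0$ for each fixed $M$. Hence $\Theta(M,R)\ge c/R$
for all $M$, which contradicts Theorem \ref{thmD}(ii).

For (iii), recall that \eqref{sub} means $\kappa>0$. In this case Lemmas
\ref{upper}(a) and \ref{iter2} give (P3$_\alpha$) for every $\alpha>1/\kappa$.
If $\kappa\le0$, then $\gamma_*=0$ by Lemma \ref{lower}, and by Theorem
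\ref{thmD}(iii) property (P3$_\alpha$) fails for every $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Parts (i) and (iii) follow from Lemma \ref{iter2} combined with cases (a) and
(b) of Lemma \ref{upper}, respectively. Part (ii) follows from Lemma \ref{lower}
and Theorem \ref{thmD}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Put $\tilde q_0=\min(p^*,q^++1)$ and $\tilde q_1=\min(p_*,q^++1)$. These
exponents are Lipschitz functions of $p$, hence log-H\"older continuous. We have
$\tilde q_0>p$, $\tilde q_0\ge q_0$ and $\tilde q_1\ge q_1$, and the number
\eqref{kappa} associated with $(p,\tilde q_0,\tilde q_1)$ is nonnegative. For
this triple Lemma \ref{upper}(b) gives $\Theta(M,1/M)\le CM^{-\delta}$. By Lemma
\ref{embedding} the operators \eqref{emb} are bounded for
$\tilde q_0,\tilde q_1$, and therefore also for $q_0,q_1$. Now Theorem
\ref{thmA}(i) applies.
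\end{proof}

\section{Counterexamples}\label{sec6}

We finally show that log-H\"older continuity is the exact threshold for critical
growth and for the endpoint estimate.

\begin{proposition}\label{sharp}
Let $1<p_0<N$ and $0\le\lambda<p_0$. Let $\omega:[0,\infty)\to[0,\infty)$ be
continuous, increasing and concave, with $\omega(0)=0$ and
\[
\limsup_{r\to0}\,\omega(r)\log(1/r)=\infty.
\]
Then there is an exponent $p:\cOm\to[p_0,N)$ with
$|p(x)-p(y)|\le\omega(|x-y|)$ such that for
\[
q_0=\frac{(N-\lambda)p}{N-p},\qquad q_1=p
\]
we have $q_0>p$, $\kappa=\lambda$, and the following holds.
\begin{enumerate}
\item[(i)] If $\lambda=0$, so that $q_0=p^*$, then \eqref{model} has an
unbounded weak solution for some bounded $V$.
\item[(ii)] If $\lambda>0$, then {\rm(P3$_{1/\kappa}$)} fails.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r_j\to0$ with $\omega(r_j)\log(1/r_j)\to\infty$. After passing to a
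subsequence we may assume that $\Om$ contains pairwise disjoint balls
$B(x_j,3r_j)$, that $p_0+\omega(r_j)\le(p_0+N)/2$, and that
$|B(x_j,r_j)|<r_j^{N-p_0}$. Write $B_j=B(x_j,r_j)$ and define
\[
p(x)=p_0+\omega\Big(\dist\Big(x,\R^N\setminus\bigcup\nolimits_jB_j\Big)\Big).
\]
Since $\omega$ is subadditive, $p$ has the required modulus of continuity. We
have $q_0>p$, $\kappa_0\equiv\lambda$ and $\kappa_1\equiv p_0$, so
$\kappa=\lambda$. Outside the balls $B_j$ we have $p=p_0$ and
$q_0=Q:=(N-\lambda)p_0/(N-p_0)$. On $B(x_j,r_j/2)$ concavity gives
$p\ge p_0+\omega(r_j)/2$, and hence $q_0\ge Q+c\,\omega(r_j)$.

By the intermediate value theorem there is $M_j>1$ with
\begin{equation}\label{Mj}
\int_{B_j}M_j^{q_0-p_0}dx=r_j^{N-p_0}.
\end{equation}
Estimating the integral from above we find $M_j^{q^+-p_0}\ge cr_j^{-p_0}$, so
that $\log M_j\ge c\log(1/r_j)$ for large $j$. Estimating it from below by the
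integral over $B(x_j,r_j/2)$, we obtain
\[
\eta_j:=M_j^{Q-p_0}r_j^{p_0}\le CM_j^{-c\,\omega(r_j)}\to0.
\]
Let $v_j$ be the function \eqref{bump} with $x_j,r_j,M_j$ in place of $x_0,r,M$.
By \eqref{Mj} and the definition of $Q$,
\[
t_j:=\int_{\{v_j\ge M_j\}}v_j^qd\mu=M_j^{p_0}r_j^{N-p_0}
=M_j^\lambda\,\eta_j^{(N-p_0)/p_0}=o(M_j^\lambda).
\]
On the annulus $B(x_j,2r_j)\setminus B_j$, where the exponents are constant, the
integral of $|\nabla v_j|^p$ is at most $Ct_j$, and that of $v_j^{q_0}$ is at
most $CM_j^Qr_j^N=C\eta_jt_j$. Thus $J(v_j)\le C_2t_j$ with $C_2$ independent of
$j$, and
\[
\Theta(M_j,C_2t_j)\ge1/C_2.
\]

If $\lambda=0$, then $t_j\to0$. By monotonicity $\Theta(M,1/M)\ge1/C_2$ along
the sequence $M=\min(M_j,1/(C_2t_j))\to\infty$, and Corollary \ref{large}(ii)
proves (i). If $\lambda>0$, Corollary \ref{large}(i) gives solutions $u_j$ of
\eqref{model} with uniformly bounded coefficients, $\esssup u_j>M_j/2$ and
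$\rho(u_j)=o(M_j^\kappa)$. This proves (ii).
\end{proof}

\begin{remark}
The assumption $q_0>p$ cannot be dropped from Theorem \ref{thmB}(iii), even for
Lipschitz exponents. Indeed, carry out the same construction with $\lambda=p_0$
and $\omega(r)=r$. Then $q_0\ge p$, $\kappa=Q=p_0$, and $\eta_j=r_j^{p_0}\to0$.
The rest of the proof is unchanged, so (P3$_{1/\kappa}$) fails.
\end{remark}

\begin{remark}
The continuity of $p$ cannot be dropped from Theorem \ref{thmA}(i). With the
balls $B_j$ as above, let $p=p_1>Np_0/(N-p_0)$ on $\bigcup_jB_j$ and $p=p_0$
elsewhere, and take $q_0=p$ and $q_1=p_0$. Both operators in \eqref{emb} are
bounded. Define $M_j$ by $M_j^{p_1-p_0}=r_j^{-p_0}$, and let $v_j$ and $t_j$ be
as above. Then $J(v_j)\le Ct_j$ and
\[
t_j=CM_j^{p_1}r_j^N=CM_j^{N-(N-p_0)p_1/p_0}\to0.
\]
As before, Corollary \ref{large}(ii) yields an unbounded weak solution of
\eqref{model}.
\end{remark}

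\begin{thebibliography}{99}

\bibitem{ABD}
D. Adamadze, A. Kh. Balci and L. Diening,
\emph{Variable exponent regularity via Muckenhoupt condition},
arXiv:2608.12095.

\bibitem{AAPS}
E. Antonio, M. P. \'Arciga-Alejandre, R. Pardo and J. S\'anchez Ortiz,
\emph{Uniform estimates for elliptic equations with Carath\'eodory
nonlinearities at the interior and on the boundary}, arXiv:2502.14609.

\bibitem{AP}
E. Antonio and R. Pardo,
\emph{$L^\infty$ estimates for solutions to elliptic equations in the presence
of gradient terms}, arXiv:2607.04307.

\bibitem{BK}
H. Brezis and T. Kato,
\emph{Remarks on the Schr\"odinger operator with singular complex potentials},
J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{CLR}
Y. Chen, S. Levine and M. Rao,
\emph{Variable exponent, linear growth functionals in image restoration},
SIAM J. Appl. Math. {\bf 66} (2006), 1383--1406.

\bibitem{CMP}
M. Chhetri, N. Mavinga and R. Pardo,
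\emph{An interpolation approach to $L^\infty$ a priori estimates for elliptic
problems with nonlinearity on the boundary}, Proc. Amer. Math. Soc. (2025).

\bibitem{DHHR}
L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka,
\emph{Lebesgue and Sobolev Spaces with Variable Exponents},
Lecture Notes in Math. 2017, Springer, Heidelberg, 2011.

\bibitem{FZ}
X. Fan and D. Zhao,
\emph{A class of De Giorgi type and H\"older continuity},
Nonlinear Anal. {\bf 36} (1999), 295--318.

\bibitem{GP}
L. Gasi\'nski and N. S. Papageorgiou,
\emph{Anisotropic nonlinear Neumann problems},
Calc. Var. Partial Differential Equations {\bf 42} (2011), 323--354.

\bibitem{HKW}
K. Ho, Y.-H. Kim and P. Winkert,
\emph{H\"older regularity for logarithmic double phase problems},
arXiv:2607.16749.

\bibitem{HKWZ}
K. Ho, Y.-H. Kim, P. Winkert and C. Zhang,
\emph{The boundedness and H\"older continuity of weak solutions to elliptic
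equations involving variable exponents and critical growth},
J. Differential Equations {\bf 313} (2022), 503--532.

\bibitem{KR}
O. Kov\'a\v{c}ik and J. R\'akosn\'{\i}k,
\emph{On spaces $L^{p(x)}$ and $W^{k,p(x)}$},
Czechoslovak Math. J. {\bf 41} (1991), 592--618.

\bibitem{KS}
K. Kurata and N. Shioji,
\emph{Compact embedding from $W_0^{1,2}(\Omega)$ to $L^{q(x)}(\Omega)$ and its
application to nonlinear elliptic boundary value problem with variable critical
exponent}, J. Math. Anal. Appl. {\bf 339} (2008), 1386--1394.

\bibitem{LSU}
O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
Amer. Math. Soc., Providence, 1968.

\bibitem{MW}
G. Marino and P. Winkert,
\emph{Moser iteration applied to elliptic equations with critical growth on the
boundary}, Nonlinear Anal. {\bf 180} (2019), 154--169.

\bibitem{Ma}
V. Maz'ya,
\emph{Sobolev Spaces with Applications to Elliptic Partial Differential
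Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MBO}
H. Missaoui, A. Bahrouni and H. Ounaies,
\emph{A class of De Giorgi type and H\"older continuity for some problems in
Musielak--Orlicz--Sobolev spaces}, arXiv:2509.16392.

\bibitem{MOSS}
Y. Mizuta, T. Ohno, T. Shimomura and N. Shioji,
\emph{Compact embeddings for Sobolev spaces of variable exponents and existence
of solutions for nonlinear elliptic problems involving the $p(x)$-Laplacian and
its critical exponent}, Ann. Acad. Sci. Fenn. Math. {\bf 35} (2010), 115--130.

\bibitem{Ru}
M. R\r{u}\v{z}i\v{c}ka,
\emph{Electrorheological Fluids: Modeling and Mathematical Theory},
Lecture Notes in Math. 1748, Springer, Berlin, 2000.

\bibitem{WZ}
P. Winkert and R. Zacher,
\emph{A priori bounds for weak solutions to elliptic equations with nonstandard
growth}, Discrete Contin. Dyn. Syst. Ser. S {\bf 5} (2012), 865--878.

\bibitem{WZc}
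P. Winkert and R. Zacher,
\emph{Corrigendum to ``A priori bounds for weak solutions to elliptic equations
with nonstandard growth''}, appended to arXiv:1102.1646.

\end{thebibliography}

\end{document}
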